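\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal D}
\renewcommand{\O}{\mathcal O}
\newcommand{\kk}{\mathsf k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The level of a singularity]{The level of a singularity for products, hypersurfaces and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
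How many complexes pushed forward from a resolution are needed to build the
structure sheaf of a singular variety? This number $\mu$ was introduced by
De Deyn, Lank, Manali Rahul and Venkatesh as a measure of the failure of
rationality. In characteristic zero we prove that
$\mu(X\times Y)=\mu(X)+\mu(Y)-1$. For a hypersurface we determine $\mu$ up to
a factor of two from the adjoint ideal, and we show that $1/\mu$ bounds the
canonical threshold from below. We find the exact value for Brieskorn--Pham
singularities and for Cohen--Macaulay cones over smooth varieties. It follows
that Elkik's deformation theorem has no analogue for $\mu>1$.
\end{abstract}

\maketitle

\section{Introduction}

Rational singularities can be recognized by a splitting. Let
$\pi\colon Y\to X$ be a resolution of a variety in characteristic zero. By a
theorem of Kov\'acs~\cite{Ko} (see also Bhatt~\cite{Bh}), $X$ has rational
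singularities exactly when $\O_X\to R\pi_*\O_Y$ has a left inverse. For a
general $X$, the sheaf $\O_X$ is still a direct summand of an iterated
extension of finitely many complexes $R\pi_*G$. The least possible number of
these complexes is the invariant $\mu_{\mathrm{bds}}(X)$ of De Deyn, Lank,
Manali Rahul and Venkatesh~\cite{DLMV}. We write $\mu(X)$ for it and call it
the \emph{level} of $X$. Its definition extends to any characteristic, see
Section~\ref{s2}.

The formal properties of the level were established in~\cite{DLMV} and by
Diembeck~\cite{Di}. Much less is known about its values. Diembeck proved that
the level of a plane curve singularity is its
multiplicity~\cite[Theorem 10.2]{Di}, and we know of no comparable formula in
higher dimension. For products, the available upper bound is
$\mu(X\times Y)\le\mu(X)\mu(Y)$, valid when one factor has a resolution
\cite[Theorem 4.6]{DLMV}, \cite[Theorem 7.12]{Di}.

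These results leave three questions open. What is the level of a product? What
replaces the multiplicity for hypersurfaces of higher dimension? Does a bound
on the level persist under deformation, as rationality does by Elkik's
theorem~\cite{El}? The answer to the first question is that $\mu-1$ is
additive.

\smallskip
{\bf Theorem~\ref{th_product}.} For any varieties $X$ and $Y$ one has
$\mu(X\times Y)\ge\mu(X)+\mu(Y)-1$. Equality holds if one of them has a
resolution of singularities, so it always holds in characteristic zero.

\smallskip
For the second question, the relevant datum is the position of the equation
inside the adjoint ideal.

\smallskip
{\bf Theorem~\ref{th_hyp}.} Let $X=\{F=0\}$ be a reduced hypersurface in a
smooth affine variety $\Spec S$ of characteristic zero, with adjoint ideal
$\fa\subset S$. Let $\nu$ be the least $m\ge1$ such that $F^{\otimes m}$ is
divisible by $F$ in the $S$-module $\fa^{\otimes m}$. Then
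$\nu\le\mu(X)\le2\nu$, and $F^{m-1}\in\fa^m$ for $m=\mu(X)$. Moreover,
$\mu(X)\le2$ if and only if $F\in\fa^2$.

\smallskip
As a consequence, the pair $(\Spec S,\frac1{\mu(X)}X)$ is canonical. In
particular, a point of multiplicity $d$ on a hypersurface of dimension $n$
forces $\mu\ge\lceil d/n\rceil$, with equality for an ordinary point. For the
hypersurface $x_0^{a_0}+\dots+x_n^{a_n}=0$ we get
$$
\mu=\max_i\left\lceil\frac{a_i}{\lceil a_i\sigma\rceil-1}\right\rceil,
\qquad\text{where }\sigma=\frac1{a_0}+\dots+\frac1{a_n}.
$$
For cones, the codimension and the characteristic can be arbitrary.

\smallskip
{\bf Theorem~\ref{th_cone}.} Let $R$ be a reduced standard graded
Cohen--Macaulay algebra of dimension $n\ge1$ with $\Proj R$ smooth, and let $a$
be its $a$-invariant. Then $\mu(\Spec R)=\lfloor a/n\rfloor+2$.

\smallskip
The estimate behind this formula gives a negative answer to the third question.
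In characteristic zero, every isolated singularity of an irreducible variety of
dimension at least two occurs in a deformation of a variety of level at most
two (Corollary~\ref{cor_def}).

Two points remain unsettled. We do not prove equality in
Theorem~\ref{th_product} in positive characteristic when neither factor is known
to have a resolution. We also do not know whether $\mu(X)=\nu$ for every
hypersurface.

Section~\ref{s2} contains the definitions and the standard tools for bounding
the level, and nothing in it is new. Section~\ref{s3} deals with products.
Section~\ref{s4}, on hypersurfaces, is the main part of the paper. Cones and
deformations are treated in Section~\ref{s5}.

\section{Split objects and null morphisms}\label{s2}

We fix an algebraically closed field $\kk$. A \emph{variety} is a nonempty
reduced separated scheme of finite type over $\kk$. A \emph{modification} is a
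proper birational morphism, and a \emph{resolution} is a modification with
smooth source. We write $\D(X)$ for the derived category of complexes of
$\O_X$-modules with quasi-coherent cohomology. Tensor products in $\D(X)$ are
derived.

For a proper surjective morphism $f\colon Y\to X$ put $A_f=Rf_*\O_Y$, and
complete the unit $u_f$ to a triangle
$$
I_f\xrightarrow{\delta_f}\O_X\xrightarrow{u_f}A_f\to I_f[1].
$$

\begin{definition}
The \emph{index} $e(f)$ is the least $m$ for which
$\delta_f^{\otimes m}\colon I_f^{\otimes m}\to\O_X$ vanishes. The \emph{level}
$\mu(X)$ is the supremum of $e(f)$ over all modifications $f$ of $X$.
\end{definition}

The index is the exponent of nilpotence of Mathew, Naumann and
Noel~\cite[Section 4]{MNN}. By~\cite[Proposition 4.2]{Di}, $\mu(X)$ agrees with
$\mu_{\mathrm{bds}}(X)$ as defined in~\cite{DLMV}. Both $e(f)$ and $\mu(X)$ are
finite, see~\cite[Section 4 and Theorem 7.4]{Di}.

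\begin{definition}
An object $M\in\D(X)$ is \emph{$f$-split} if $\delta_f\otimes M=0$, or
equivalently if $u_f\otimes M$ has a left inverse. A morphism
$\phi\colon M\to N$ is \emph{$f$-null} if $(u_f\otimes N)\circ\phi=0$, or
equivalently if $\phi$ factors through $\delta_f\otimes N$.
\end{definition}

A \emph{tower of length $m$} for $M$ is a sequence of morphisms
$0=M_0\to M_1\to\dots\to M_m=M$. Its \emph{factors} are the cones of these
morphisms. By the octahedral axiom, the cone of a composition of $m$ morphisms
has a tower of length $m$ whose factors are the cones of those morphisms.

Null morphisms give lower bounds for the index, and split objects give upper
bounds. This is a form of the ghost lemma, cf.~\cite{Ch} and~\cite{MNN}.

\begin{lemma}\label{lem_basic}
\begin{enumerate}
\item Every object $Rf_*G$ is $f$-split. The $f$-split objects are stable under
shifts, finite direct sums and tensoring with any object. The $f$-null morphisms
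are stable under tensoring with any object.
\item A composition of $m\ge e(f)$ morphisms that are $f$-null is zero.
\item If $\O_X$ is a direct summand of an object having a tower of length $m$
with $f$-split factors, then $e(f)\le m$.
\item $\O_X$ is a direct summand of an object having a tower of length $e(f)$
with factors of the form $A_f\otimes N$.
\item Let $g$ be another proper surjective morphism to $X$. If $u_g$ factors
through $u_f$, then $e(f)\le e(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $f$.

(1) By the projection formula, $u\otimes Rf_*G$ is the unit
$Rf_*G\to Rf_*Lf^*Rf_*G$. Applying $Rf_*$ to the counit gives a left inverse.
The other claims are immediate from the definitions.

(2) Suppose that $\phi\colon M\to N$ factors through
$\delta^{\otimes i}\otimes N$. Then
$\phi\circ(\delta\otimes M)=(\delta\otimes N)\circ(I\otimes\phi)$ factors
through $\delta^{\otimes(i+1)}\otimes N$. By induction, a composition of $m$
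null morphisms with target $N$ factors through $\delta^{\otimes m}\otimes N=0$.

(3) We show by induction that $\delta^{\otimes i}\otimes M_i=0$. The cone of
$M_{i-1}\to M_i$ is split, so $\delta\otimes M_i$ lifts to a morphism
$\psi\colon I\otimes M_i\to M_{i-1}$. Hence $\delta^{\otimes i}\otimes M_i$
factors through
$$
\psi\circ(\delta^{\otimes(i-1)}\otimes I\otimes M_i)
=(\delta^{\otimes(i-1)}\otimes M_{i-1})\circ(I^{\otimes(i-1)}\otimes\psi)=0.
$$
The vanishing for $M_m$ passes to its summand $\O_X$.

(4) Take the cone of the zero morphism $\delta^{\otimes e(f)}$. This morphism is
the composition of the morphisms $\delta\otimes I^{\otimes i}$ for
$0\le i<e(f)$, whose cones are $A\otimes I^{\otimes i}$.

(5) We have $u_g\delta_f=0$, so $\delta_f$ factors through $\delta_g$.
\end{proof}

\begin{lemma}[Bhatt, see {\cite[Lemma 3.16]{LV}}]\label{lem_bhatt}
Let $w$ be a modification of a variety. If $A_w$ is a perfect complex, then
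$u_w$ has a left inverse.
\end{lemma}

\begin{corollary}[\cite{DLMV}]\label{cor_res}
If $\pi\colon Y\to X$ is a resolution, then $\mu(X)=e(\pi)$.
\end{corollary}

\begin{proof}
Given a modification $f$ of $X$, choose a modification $w$ of $Y$ such that
$\pi w$ factors through $f$. Since $Y$ is smooth, $A_w$ is perfect. By
Lemma~\ref{lem_bhatt} there are morphisms $A_f\to A_{\pi w}\to A_\pi$ compatible
with the units. Hence $e(f)\le e(\pi)$ by Lemma~\ref{lem_basic}(5).
\end{proof}

\section{The level of a product}\label{s3}

Let $p$ and $q$ be the projections of $X\times Y$ to $X$ and $Y$, and put
$M\boxtimes N=p^*M\otimes q^*N$. The two inequalities below follow the pattern
familiar from the Lusternik--Schnirelmann category of a product,
cf.~\cite{FHL}. One comes from an external product of nonzero classes, and the
other from the total filtration.

\begin{lemma}\label{lem_ext}
Let $\alpha\colon M\to\O_X$ and $\beta\colon N\to\O_Y$ be nonzero morphisms,
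where $N$ is bounded above and has coherent cohomology. Then
$\alpha\boxtimes\beta\ne0$.
\end{lemma}

\begin{proof}
Put $N^*=R\mathcal Hom(N,\O_Y)$ and $V=R\Gamma(Y,N^*)$. Since $q$ is flat, the
assumption on $N$ gives $R\mathcal Hom(q^*N,\O_{X\times Y})\cong q^*N^*$. By
adjunction and flat base change,
$$
\Hom(M\boxtimes N,\O_{X\times Y})\cong\Hom(M,Rp_*q^*N^*)
\cong\Hom(M,\O_X\otimes_\kk V).
$$
Here $\alpha\boxtimes\beta$ corresponds to $\alpha$ followed by
$\O_X\otimes_\kk\beta$, with $\beta$ regarded as a morphism $\kk\to V$. A nonzero
morphism $\kk\to V$ in $\D(\kk)$ has a left inverse. So the composition is
nonzero.
\end{proof}

\begin{proposition}\label{prop_index}
For proper surjective morphisms $f\colon X'\to X$ and $g\colon Y'\to Y$ one has
$e(f\times g)=e(f)+e(g)-1$.
\end{proposition}

\begin{proof}
Put $h=f\times g$, $a=e(f)$ and $b=e(g)$. The K\"unneth formula identifies $A_h$
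with $A_f\boxtimes A_g$ and $u_h$ with $u_f\boxtimes u_g$.

The morphism $u_h$ factors through $p^*u_f$ and through $q^*u_g$. Therefore
$p^*\delta_f$ and $q^*\delta_g$ are $h$-null. The morphism
$\delta_f^{\otimes(a-1)}\boxtimes\delta_g^{\otimes(b-1)}$ is thus a composition
of $a+b-2$ morphisms that are $h$-null. It is nonzero by Lemma~\ref{lem_ext}, so
$e(h)\ge a+b-1$ by Lemma~\ref{lem_basic}(2).

For the opposite inequality, let $C\in\D(X)$ and $C'\in\D(Y)$ be the objects
given by Lemma~\ref{lem_basic}(4). Their towers have factors $A_f\otimes M_i$ for
$1\le i\le a$ and $A_g\otimes N_j$ for $1\le j\le b$. Using K-injective
representatives and then mapping cylinders, realize both towers as filtrations by
subcomplexes. Over a field the external tensor product of sheaves of modules is
exact in each argument. So the total filtration of $C\boxtimes C'$ has the factors
$$
\bigoplus_{i+j=s}A_h\otimes(M_i\boxtimes N_j),\qquad 2\le s\le a+b.
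$$
There are $a+b-1$ of them, and each is $h$-split. Since $\O_{X\times Y}$ is a
summand of $C\boxtimes C'$, Lemma~\ref{lem_basic}(3) gives $e(h)\le a+b-1$.
\end{proof}

\begin{theorem}\label{th_product}
For any varieties $X$ and $Y$ one has $\mu(X\times Y)\ge\mu(X)+\mu(Y)-1$.
Equality holds if $X$ or $Y$ has a resolution.
\end{theorem}

\begin{proof}
A product of modifications is a modification, so the inequality follows from
Proposition~\ref{prop_index}.

Let $g\colon Y'\to Y$ be a resolution and let $z$ be any modification of
$X\times Y$. We compare $z$ with a product of modifications by the flattening
argument of~\cite[proof of Theorem 3.1]{Di}. Choose a modification
$Z\to X\times Y'$ that dominates $z$. By~\cite[I, 5.2.2]{RG} there is a
modification $f\colon X'\to X$ such that the strict transform $Z'$ of $Z$ is flat
over $X'$. The induced morphism $w\colon Z'\to X'\times Y'$ is a modification.
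Its source is flat over $X'$ and its target is smooth over $X'$, so $w$ has
finite Tor-dimension. Hence $A_w$ is perfect, and $u_w$ has a left inverse by
Lemma~\ref{lem_bhatt}.

We obtain morphisms $A_z\to A_{(f\times g)w}\to A_{f\times g}$ compatible with
the units. By Lemma~\ref{lem_basic}(5) and Proposition~\ref{prop_index},
\[
e(z)\le e(f)+e(g)-1\le\mu(X)+\mu(Y)-1.\qedhere
\]
\end{proof}

\begin{example}
The curve $xy=0$ has level $2$. Its $n$-th power has level $n+1$, whereas the
multiplicative bound gives $2^n$.
\end{example}

\section{Hypersurfaces and adjoint ideals}\label{s4}

In this section $\kk$ has characteristic zero. Let $W=\Spec S$ be a smooth
irreducible affine variety of dimension $n+1\ge2$. Let $F\in S$ be a nonzero
element such that $R=S/(F)$ is reduced and nonzero. Put $X=\Spec R$ and fix a
resolution $\pi\colon Y\to X$. The words ``split'' and ``null'' and the symbols
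$A$, $u$, $\delta$ refer to $\pi$. By Corollary~\ref{cor_res}, $\mu(X)=e(\pi)$.
Tensor products over $S$ are derived only when marked with $L$.

The ring $R$ is Gorenstein, so $\RHom_R(-,R)$ is a duality on complexes with
bounded coherent cohomology. By Grothendieck duality it takes $u$ to the trace
$$
R\pi_*(\omega_Y\otimes\pi^*\omega_X^{-1})\to\O_X.
$$
By the Grauert--Riemenschneider theorem the source is a sheaf, and the trace
embeds it as an ideal $\bar\fa\subset R$. The preimage $\fa\subset S$ of
$\bar\fa$ is the \emph{adjoint ideal} of $X$. We record three consequences.
\begin{itemize}
\item[(D1)] The module $\bar\fa$ is split, because it is a derived direct image
from $Y$.
\item[(D2)] The morphism $u$ is dual to the inclusion $\bar\fa\to R$.
\item[(D3)] The morphism $\delta$ is dual to the projection $R\to S/\fa$.
\end{itemize}

The first lemma supplies a null morphism, and the second supplies split objects.

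\begin{lemma}\label{lem_theta}
Let $N=\fa\otimes^L_SR\in\D(X)$, and let $\theta\colon R\to N$ be the base change
of the map $\phi\colon S\to\fa$, $1\mapsto F$. Then $\theta$ is null. Its cone
has a tower of length two with split factors.
\end{lemma}

\begin{proof}
Let $v$ be the composition $S\to R\xrightarrow{u}A$. Since
$N\otimes A=\fa\otimes_S^LA$, we must show that the class $\phi\otimes v$ in
$H^0(\fa\otimes^L_SA)$ vanishes.

Write $M^\vee=\RHom_S(M,S)$. The ring $S$ is regular, so $A$ is perfect over $S$.
Thus $H^0(\fa\otimes_S^LA)\cong\Hom_{\D(S)}(A^\vee,\fa)$, and $\phi\otimes v$
corresponds to $\phi\circ v^\vee$. We have $R^\vee\cong R[-1]$, and the dual of
$S\to R$ is the connecting morphism $R[-1]\to S$ of the sequence
$0\to S\xrightarrow{F}S\to R\to0$. For a complex $M$ of $R$-modules, adjunction
gives $M^\vee\cong\RHom_R(M,R)[-1]$. So by (D2), $v^\vee$ is the composition
$$
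\bar\fa[-1]\to R[-1]\to S.
$$
This is the connecting morphism of the sequence
$$
0\to S\xrightarrow{\phi}\fa\to\bar\fa\to0.
$$
Two consecutive morphisms of a triangle compose to zero, so $\phi\circ v^\vee=0$.

The cone of $\theta$ is $\bar\fa\otimes_S^LR$. Since $F$ annihilates $\bar\fa$,
this complex has cohomology $\bar\fa$ in degrees $-1$ and $0$, and no other
cohomology. By (D1), its canonical filtration is the required tower.
\end{proof}

\begin{lemma}\label{lem_ab}
Let $\fb\subset S$ be an ideal with $F\in\fa\fb$. Then every $S/\fb$-module is
split.
\end{lemma}

\begin{proof}
Put $T=S/\fb$, which is a quotient of $R$. It suffices to show that $\delta$
followed by $R\to T$ is zero. Indeed, by adjunction $\delta\otimes^L_RT$ then
vanishes in $\D(T)$. Hence so does
$\delta\otimes_R^LM=(\delta\otimes_R^LT)\otimes^L_TM$ for any $T$-module $M$.

We use Koszul algebras in the manner of Tate~\cite{Ta}. Let
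$\Lambda=S\oplus S\varepsilon$ be the Koszul DG algebra of $F$, with
$\deg\varepsilon=-1$ and $d\varepsilon=F$. It is quasi-isomorphic to $R$, so we
may compute in the derived category of $\Lambda$. Write $F=\sum_{i=1}^ra_ib_i$
with $a_i\in\fa$ and $b_i\in\fb$. Let $K$ be the Koszul DG algebra over $S$ with
generators $e_1,\dots,e_r$ and $de_i=a_i$. The projection $\Lambda\to S/\fa$
factors into homomorphisms of DG algebras
$$
\Lambda\xrightarrow{\ j\ }K\to S/\fa,\qquad j(\varepsilon)=\sum_ib_ie_i.
$$
By (D3), $\delta$ factors through $\RHom_\Lambda(j,\Lambda)$.

There is an isomorphism of DG $\Lambda$-modules
$\Lambda\cong\Hom_S(\Lambda,S)[1]$ sending $1$ to the functional $\varepsilon^*$
dual to $\varepsilon$. Both $\Lambda$ and $K$ are bounded complexes of free
$S$-modules. So by adjunction $\RHom_\Lambda(j,\Lambda)$ is represented by the
transpose
$$
j^*\colon\Hom_S(K,S)[1]\to\Hom_S(\Lambda,S)[1]\cong\Lambda.
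$$
In degree zero the source has the basis $e_1^*,\dots,e_r^*$, and
$j^*(e_i^*)=b_i\varepsilon^*$ corresponds to $b_i\in\Lambda$. The module $T$ sits
in degree zero and all the $b_i$ vanish in it. Therefore $j^*$ followed by
$\Lambda\to T$ is the zero map.
\end{proof}

\begin{theorem}\label{th_hyp}
Let $\nu$ be the least $m\ge1$ such that $F^{\otimes m}\in F\cdot\fa^{\otimes m}$,
where $\fa^{\otimes m}$ is the ordinary tensor power over $S$.
\begin{enumerate}
\item One has $\nu\le\mu(X)\le2\nu$.
\item If $\mu(X)\le m$, then $F^{m-1}\in\fa^m$.
\item Let $\fb$ be an ideal with $F\in\fa\fb$ and $\fb^{m-1}\subset\fa$. Then
$\mu(X)\le m$.
\item One has $\mu(X)\le2$ if and only if $F\in\fa^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The morphism $\theta^{\otimes m}\colon R\to N^{\otimes m}$ is the class of
$F^{\otimes m}$ in
$$
H^0(N^{\otimes m})=\fa^{\otimes m}/F\cdot\fa^{\otimes m}.
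$$
So $\nu$ is the least $m$ with $\theta^{\otimes m}=0$. Now $\theta^{\otimes m}$ is
the composition of the $m$ morphisms $\theta\otimes N^{\otimes i}$, $0\le i<m$.
These are null by Lemma~\ref{lem_theta}. Hence $\theta^{\otimes m}=0$ for
$m\ge\mu(X)$, and $\nu\le\mu(X)$.

Since $\theta^{\otimes\nu}=0$, the object $R[1]$ is a summand of the cone of
$\theta^{\otimes\nu}$. This cone has a tower with the $\nu$ factors
$\mathrm{Cone}(\theta)\otimes N^{\otimes i}$. By Lemma~\ref{lem_theta} it can be
refined to a tower of length $2\nu$ with split factors. So $\mu(X)\le2\nu$ by
Lemma~\ref{lem_basic}(3).

(2) We have just seen that $F^{\otimes m}\in F\cdot\fa^{\otimes m}$. The
multiplication map $\fa^{\otimes m}\to\fa^m$ gives $F^m\in F\fa^m$, and we may
cancel $F$.

(3) Consider the chain of ideals of $S$
$$
(F)\subset\fa=\fa+\fb^{m-1}\subset\fa+\fb^{m-2}\subset\dots\subset\fa+\fb^0=S.
$$
Modulo $F$ it is a tower of length $m$ for $R$. The first factor is $\bar\fa$,
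which is split by (D1). The other factors are $S/\fb$-modules, which are split by
Lemma~\ref{lem_ab}. It remains to apply Lemma~\ref{lem_basic}(3).

(4) Apply (2) and (3) with $m=2$ and $\fb=\fa$.
\end{proof}

For a prime divisor $E$ over $W$, let $k_E$ be its coefficient in the relative
canonical divisor. The pair $(W,cX)$ is called \emph{canonical} if
$c\cdot\ord_EF\le k_E$ for all exceptional $E$. The supremum of such $c$ is the
\emph{canonical threshold}.

We need the usual description of the adjoint ideal~\cite[9.3.47--9.3.48]{La}.
Let $\rho\colon W'\to W$ be a log resolution of $(W,X)$ on which the strict
transform $X'$ of $X$ is smooth. Then
\begin{equation}\label{eq_adj}
\fa=\Gamma\bigl(W',\O_{W'}(K_{W'/W}-\rho^*X+X')\bigr).
\end{equation}

\begin{corollary}\label{cor_can}
The pair $(W,\frac1{\mu(X)}X)$ is canonical. If $X$ has a closed point $x$ of
multiplicity $d$, then $\mu(X)\ge\lceil d/n\rceil$. Equality holds if $x$ is the
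only singular point of $X$ and its projectivized tangent cone is smooth.
\end{corollary}

\begin{proof}
Put $m=\mu(X)$ and let $E$ be exceptional. Choosing $\rho$ so that $E$ appears on
$W'$, we get $\ord_E\fa\ge\ord_EF-k_E$ from~\eqref{eq_adj}. By
Theorem~\ref{th_hyp}(2),
$$
(m-1)\ord_EF\ge m(\ord_EF-k_E),
$$
that is, $\ord_EF\le mk_E$. For the exceptional divisor of the blow-up of $x$
this reads $d\le mn$.

Under the last assumption that blow-up is a log resolution. Let $\fm\subset S$ be
the ideal of $x$. If $d\le n$, then $\fa=S$, so $\delta=0$ and $\mu(X)=1$. If
$d>n$, then $\fa=\fm^{d-n}$, and Theorem~\ref{th_hyp}(3) applies with $\fb=\fm^n$
and $m=\lceil d/n\rceil$.
\end{proof}

\begin{corollary}\label{cor_bp}
Let $X\subset\mathbb A^{n+1}$ be given by $F=x_0^{a_0}+\dots+x_n^{a_n}$ with all
$a_i\ge2$, and put $\sigma=\sum_i1/a_i$. Then
$$
\mu(X)=\max_i\left\lceil\frac{a_i}{\lceil a_i\sigma\rceil-1}\right\rceil.
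$$
\end{corollary}

\begin{proof}
By the theorem of Merle and Teissier on nondegenerate isolated
singularities~\cite{MT}, the ideal $\fa$ is spanned by the monomials
$\prod x_i^{l_i}$ with $\sum l_i/a_i>1-\sigma$. Put
$c_i=\lceil a_i\sigma\rceil-1$. Since $a_i\sigma>1$, we have $c_i\ge1$. If
$\sigma>1$, then $\fa=S$ and $c_i\ge a_i$, so both sides of the formula equal $1$.

Suppose that $\sigma\le1$. The least power of $x_i$ lying in $\fa$ has the
exponent
$$
b_i=\lfloor a_i(1-\sigma)\rfloor+1=a_i-c_i\ge1.
$$
Let $m=\mu(X)$, and restrict the inclusion $F^{m-1}\in\fa^m$ to the $i$-th
coordinate axis. This gives $(m-1)a_i\ge mb_i$, that is, $mc_i\ge a_i$.

Conversely, let $m$ be an integer with $mc_i\ge a_i$ for all $i$. Then
$(m-1)c_i\ge b_i$, and in particular $m\ge2$. Put
$\fb=(x_0^{c_0},\dots,x_n^{c_n})$. We have $F=\sum x_i^{b_i}x_i^{c_i}\in\fa\fb$.
The ideal $\fb^{m-1}$ is generated by the monomials $\prod x_i^{c_is_i}$ with
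$\sum s_i=m-1$, and for each of them
$$
\sum_i\frac{c_is_i}{a_i}\ \ge\ \sum_i\frac{s_i}{m-1}\cdot\frac{b_i}{a_i}\ >\ 1-\sigma.
$$
Thus $\fb^{m-1}\subset\fa$, and $\mu(X)\le m$ by Theorem~\ref{th_hyp}(3).
\end{proof}

\begin{example}
For $n=1$ the formula gives $\min(a_0,a_1)$, in agreement
with~\cite[Theorem 10.2]{Di}. For surfaces the multiplicity no longer determines
the level. The surfaces $x^d+y^d+z^d=0$ and $x^d+y^{2d}+z^{2d}=0$ both have
multiplicity $d$, and their levels are $\lceil d/2\rceil$ and $d$.
\end{example}

\section{Cones and deformations}\label{s5}

We return to arbitrary characteristic. Let $R=\bigoplus_{j\ge0}R_j$ be a reduced
graded algebra of dimension $n\ge1$, finitely generated by $R_1$ over $R_0=\kk$.
Assume that $E=\Proj R$ is smooth. Put $\fm=R_{>0}$ and $X=\Spec R$.

The blow-up $\pi\colon Y\to X$ of the vertex is the total space of $\O_E(-1)$, so
it is a resolution. We again omit $\pi$ from the notation. The unit
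$$
u\colon R\to A=\bigoplus_{j\ge0}R\Gamma(E,\O_E(j))
$$
is a morphism of complexes of graded modules. The comparison of sheaf cohomology
with local cohomology gives $H^i(I)\cong H^i_\fm(R)_{\ge0}$ for all $i$.

\begin{proposition}\label{prop_cone}
Let $a\ge-1$ and $w\ge1$ be integers. Suppose that every nonzero component
$H^i_\fm(R)_j$ with $j\ge0$ satisfies $j\le a$ and $i+j\ge w$. Then
$$
\mu(X)\le1+\left\lceil\frac{a+1}w\right\rceil.
$$
\end{proposition}

\begin{proof}
The module $H^i(I)$ is generated in degrees at least $w-i$. So the $l$-th term of
its minimal graded free resolution is generated in degrees at least $w-i+l$. The
complex $I$ is an iterated extension of the objects $H^i(I)[-i]$. Taking cones of
maps between their resolutions, we represent $I$ by a bounded above complex $P$
of graded free modules with $P^c$ generated in degrees at least $w-c$.

The morphism $\delta$ is given by a chain map $P\to R$ that preserves the
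grading. Its only component $P^0\to R$ has image in $R_{\ge w}=\fm^w$. For a
module $M$, the morphism $\delta\otimes M$ is the induced map $P\otimes_RM\to M$.
Consequently, every module annihilated by $\fm^w$ is split.

For $j>a$ we have $R_j\cong R\Gamma(E,\O_E(j))$. Viewing $E$ as the exceptional
divisor of $Y$, we get $\fm^{a+1}\cong R\pi_*\O_Y(-(a+1)E)$, so $\fm^{a+1}$ is
split. The powers of $\fm^w$ filter $R/\fm^{a+1}$ by $\lceil(a+1)/w\rceil$
modules annihilated by $\fm^w$. The claim follows from
Lemma~\ref{lem_basic}(3).
\end{proof}

For Cohen--Macaulay rings this estimate is exact. The matching lower bound is an
instance of the Brian\c con--Skoda argument of~\cite{LT} and~\cite{MMRS}, which
was related to the level in~\cite[Section 9]{Di}. We give the short direct proof
available for cones.

\begin{theorem}\label{th_cone}
Suppose that $R$ is Cohen--Macaulay, and let $a=\max\{j: H^n_\fm(R)_j\ne0\}$.
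Then $\mu(X)=\lfloor a/n\rfloor+2$.
\end{theorem}

\begin{proof}
Choose a system of parameters $\ell_1,\dots,\ell_n\in R_1$ and put
$T=R/(\ell_1,\dots,\ell_n)$. The Koszul complex of the $\ell_i$ resolves $T$, and
$T_j\ne0$ exactly for $0\le j\le a+n$. In particular $a\ge-n$. If $a<0$, then
$I=0$ and both sides of the formula equal $1$.

Let $a\ge0$. Proposition~\ref{prop_cone} with $w=n$ gives
$\mu(X)\le1+\lceil(a+1)/n\rceil=\lfloor a/n\rfloor+2$.

The part of $A\otimes T$ of internal degree $n$ is the hypercohomology of the
Koszul complex
$$
\O_E\to\O_E(1)^{\oplus n}\to\dots\to\O_E(n-1)^{\oplus n}\to\O_E(n).
$$
This complex is exact, because the $\ell_i$ have no common zero on $E$. So every
$x\in R_n$ maps to zero in $H^0(A\otimes T)$. The composition
$T\xrightarrow{x}T\to A\otimes T$ comes from a morphism in $\D(T)$, which is
determined by that class. Hence multiplication by $x$ on $T$ is null.

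By Lemma~\ref{lem_basic}(2), any product of $\mu(X)$ elements of $R_n$ vanishes
in $T$. These products span $R_{n\mu(X)}$. Therefore $n\mu(X)>a+n$, that is,
$\mu(X)\ge\lfloor a/n\rfloor+2$.
\end{proof}

\begin{example}
Let $X\subset\mathbb A^{n+r}$ be the cone over a smooth complete intersection of
degrees $d_1,\dots,d_r$. Then $a+n=\sum(d_i-1)$, so
$$
\mu(X)=1+\left\lfloor\frac{(d_1-1)+\dots+(d_r-1)}n\right\rfloor.
$$
In each dimension $n\ge2$, every positive integer is thus the level of a normal
isolated hypersurface singularity.
\end{example}

We now turn to deformations. The family below is Pinkham's construction of
sweeping out a cone by hyperplane sections~\cite{Pi}.

\begin{corollary}\label{cor_def}
Suppose that $\kk$ has characteristic zero. Let $x$ be an isolated singular point
of an irreducible variety $U$ of dimension $n\ge2$. Then there is a flat family of
affine varieties $X_t$, $t\in\mathbb A^1$, such that $\mu(X_0)\le2$ and every
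$X_t$ with $t\ne0$ has a point with local ring $\O_{U,x}$.
\end{corollary}

\begin{proof}
Compactify an affine neighbourhood of $x$ and resolve all singularities other
than $x$. We get an irreducible projective variety $V$ whose only singular point
is $x$. Choose a very ample line bundle $L$ such that $H^i(V,L^j)=0$ for $i,j>0$
and the algebra $B=\bigoplus_{j\ge0}H^0(V,L^j)$ is generated in degree one. Local
cohomology is taken at the irrelevant ideal. We have
$$
H^0_\fm(B)=H^1_\fm(B)=0,\qquad H^i_\fm(B)_j=0\quad\text{for all $i$ and all $j\ge1$}.
$$

A general $s\in B_1$ cuts out a smooth connected divisor $E\subset V$ that does
not contain $x$. Since $B$ is a domain, $s\colon\Spec B\to\mathbb A^1$ is flat.
Its fibres over $t\ne0$ are isomorphic to $V\setminus E$.

The fibre $X_0$ is the spectrum of $R=B/sB$, and $\Proj R=E$. From the exact
sequences
$$
H^i_\fm(B)_j\to H^i_\fm(R)_j\to H^{i+1}_\fm(B)_{j-1}
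$$
we get $H^i_\fm(R)_j=0$ for $j\ge2$, and also $H^0_\fm(R)=0$. The latter shows
that $R$ embeds into $\bigoplus_jH^0(E,L^j|_E)$, so $R$ is reduced. Finally,
$H^1_\fm(R)_0=H^0(E,\O_E)/\kk=0$. Thus Proposition~\ref{prop_cone} applies with
$a=1$ and $w=2$, and it gives $\mu(X_0)\le2$.
\end{proof}

\begin{example}
Let $V\subset\mathbb P^{n+1}$ be the projective cone over a smooth hypersurface
of degree $d$ in $\mathbb P^n$, where $n\ge2$, and let $L$ be a high power of
$\O_V(1)$. Then $B$ is Cohen--Macaulay, so $X_0$ is a normal Cohen--Macaulay
variety with an isolated singularity and $\mu(X_0)\le2$. Each of the other fibres
has an ordinary hypersurface point of multiplicity $d$. The index of a resolution
can only drop on an open subset, so Corollary~\ref{cor_can} gives
$\mu(X_t)\ge\lceil d/n\rceil$ for $t\ne0$. Hence the level can grow by an
arbitrary amount under deformation.
\end{example}

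\end{document}
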